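\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\hat{h}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Repeated prime divisors in orbits over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a rational function of degree $d\geq2$ over the function field of a curve over $\Qb$, let $b$ have positive canonical height, and let $\alpha$ be any point that is not postcritical. The function $\phi^n(b)-\alpha$ has on the order of $d^n$ zeros. We prove that only $O(N\log N)$ primes divide any of the first $N$ terms more than once, and that in all but $O((\log N)^3)$ of these terms every primitive prime divisor is simple. As a consequence, Gleason's transversality theorem holds for almost all periods in every one-parameter family over $\Qb$ with an active critical point that is not itself postcritical.
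\end{abstract}
\maketitle

\section{Introduction}

Once a sequence is known to keep acquiring new prime divisors, one asks to what powers these primes appear. Over $\mathbb{Z}$ this is open even for the Fermat numbers and for Sylvester's sequence. For orbits the question is closely tied to Galois theory, since multiplicities govern ramification in the splitting fields of iterates. Over global function fields, Hindes \cite{Hi} found primitive prime divisors of multiplicity not divisible by $\ell$ in many polynomial orbits and used them to prove finite index theorems; see also \cite{CHT}. In characteristic zero, Gratton, Nguyen and Tucker \cite{GNT} used Yamanoi's $abc$ theorem \cite{Ya} to find a primitive prime divisor of multiplicity one in all but finitely many terms; see also \cite{GhNT}.

For a map of degree $d$, the $abc$ method bounds the number of repeated prime divisors of the $n$-th term by $o(d^n)$, against the trivial bound $O(d^n)$. Special cases suggest that far more is true. Gleason showed by reduction modulo $2$ that the critical orbit of $z^2+t$ consists of squarefree polynomials \cite{DH}; see \cite{Ep} for extensions. For elliptic divisibility sequences in characteristic zero, Corvaja, Demeio, Masser and Zannier \cite{CDMZ} and Ulmer and Urz\'ua \cite{UU} showed that only finitely many primes are ever repeated; see also \cite{Ot}. These proofs use a congruence or a group law, and a general rational function has neither. In this paper we treat all rational functions.

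Let $B$ be a smooth projective curve over $\Qb$ and let $K=\Qb(B)$. We identify the primes of $K$ with the points $t\in B(\Qb)$. Let $\phi\in K(z)$ have degree $d\geq2$. For $q\in\PP^1(K)$ we write $q_n=\phi^n(q)$ and $\hh(q)=\lim d^{-n}\deg q_n$. At a prime $t$ of good reduction, $\hh_t$ denotes the canonical height of $\phi_t\in\Qb(z)$. A point is \emph{postcritical} if it equals $\gamma_n$ for some critical point $\gamma$ of $\phi$ and some $n\geq1$.

\begin{definition}
Fix $b,\alpha\in K$ and consider the terms $b_n-\alpha$ other than $0$ and $\infty$. We call $t$ a \emph{prime divisor} of $b_n-\alpha$ if $\ord_t(b_n-\alpha)\geq1$. It is \emph{repeated} if $\ord_t(b_n-\alpha)\geq2$, and \emph{primitive} if it divides no earlier term. Put
\begin{align*}
\cW(N)&=\{t \mid t\text{ is a repeated prime divisor of } b_n-\alpha\text{ for some } n\leq N\},\\
\cE(N)&=\{n\leq N \mid b_n-\alpha\text{ has a repeated primitive prime divisor}\}.
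\end{align*}
\end{definition}

\begin{theorem}\label{main}
Suppose that $\phi\in K(z)$ and $b,\alpha\in K$ satisfy:
\begin{enumerate}
\item[(a)] $\hh(b)>0$,
\item[(b)] $\alpha$ is not postcritical.
\end{enumerate}
Then for $N\geq2$,
\[
\#\cW(N)\ll N\log N\qquad\text{and}\qquad \#\cE(N)\ll(\log N)^3.
\]
In particular, for all $n$ outside a set of density zero, every primitive prime divisor of $\phi^n(b)-\alpha$ has multiplicity one.
\end{theorem}

The constants depend on $K,\phi,b,\alpha$. The map $\phi$ may be isotrivial, and nothing is assumed about the factorization of its iterates. Condition (b) cannot be dropped: if $\alpha=\gamma_m$, then outside a fixed finite set every prime divisor of $b_{n-m}-\gamma$ is a repeated prime divisor of $b_n-\alpha$.

One of the two cases of the proof gives finiteness.

\begin{definition}
Two points $q,r$ of positive canonical height are \emph{linked} if $\hh_t(q(t))+\hh_t(r(t))\to0$ along some sequence of distinct primes $t$ of a field over which both are defined.
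\end{definition}

\begin{theorem}\label{finite}
In the setting of Theorem \ref{main}, suppose that every critical point of $\phi$ is preperiodic or linked with $b$. Then $\bigcup_N\cW(N)$ is finite.
\end{theorem}

Our first application is to transversality. Critical orbit relations are known to be transverse in the full space of rational maps, away from flexible Latt\`es maps (see \cite{LSvS}). This does not tell us how they meet a given curve in that space.

\begin{corollary}\label{gleason}
Let $\gamma\in K$ be a critical point of $\phi$ that is not postcritical and has $\hh(\gamma)>0$. Then for all but $O((\log N)^3)$ periods $n\leq N$, every parameter $t$ at which $\gamma(t)$ has exact period $n$ is a simple zero of $\phi^n(\gamma)-\gamma$.
\end{corollary}

Our second application concerns whole terms.

\begin{corollary}\label{sqfree}
In the setting of Theorem \ref{main}, suppose that $\alpha$ is strictly preperiodic, or that $b(t)$ and $\alpha(t)$ are both preperiodic for only finitely many $t$. Then there is a finite set of primes $S$ such that $\phi^n(b)-\alpha$ has only simple zeros outside $S$ for all but $O((\log N)^3)$ indices $n\leq N$.
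\end{corollary}

For example, this applies with $\alpha=0$ to every infinite orbit of $z^2-tz+t$, the family that gives Sylvester's recursion at $t=1$.

The idea of the proof is as follows. At a repeated prime divisor, the graph of $b_{n-m}$ is tangent to the preimage curve $\phi^m(z)=\alpha$. The slope of that graph is at most $e^{O(n)}$ at finitely many places of $\QQ$ and is integral at the others, as long as we stay away from the bad fibers. So the point of tangency keeps its distance, at every place, from any point where the preimage curve is vertical. Points of tangency also have very small height, and the arithmetic Hodge index theorem shows that few points can have both properties. The main difficulty is to find a suitable vertical point on \emph{every} component of a preimage curve. We show that this is possible, apart from a trivial case, unless Theorem \ref{finite} applies.

\begin{remark}
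The proof uses heights on the constant field. It therefore does not cover the global function fields of \cite{Hi}, and we do not treat transcendental constants. We also do not prove that $\bigcup_N\cW(N)$ is always finite; see Conjecture \ref{conj}.
\end{remark}

\section{Small Points and the Hodge Index Theorem}\label{tools}

In this section $F$ is $\Qb$ or $\overline K$. We write $\int\cdots dv$ for the sum over the places of a sufficiently large finite extension of the ground field $\QQ$ or $K$, weighted so that $h(z)=\int\log^+|z|_v\,dv$. For $F=\Qb$ the archimedean places have total mass $1$. A finite set of places means the set of all places above finitely many places of the ground field.

Let $Y$ be a smooth projective curve over $F$, let $\phi\in F(Y)(z)$ have degree $d\geq2$, and let $q\in\PP^1(F(Y))$ have $\hh(q)>0$. For $F=\overline K$ we need only the case where $Y=\PP^1$, $\phi\in F(z)$ and $q$ is the identity. Let $Y^\circ$ be an affine open set of good reduction, with a closed embedding in affine space, and put $h(y)=\int\log^+\|y\|_v\,dv$.

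By Call and Silverman \cite[Theorems 3.1 and 4.1]{CS}, we have $|\hh_y-h|\ll h(y)+1$, and $\hh_y(q(y))\gg h(y)$ when $h(y)$ is large. Hence, for a fixed $\alpha\in\PP^1(F(Y))$ and all $n$ with $q_n\neq\alpha$,
\begin{equation}\label{small}
q_n(y)=\alpha(y)\quad\Longrightarrow\quad h(y)\ll1\quad\text{and}\quad\hh_y(q(y))\ll d^{-n}.
\end{equation}

Let $x$ be a regular function on $Y^\circ$ with $dx$ nowhere zero. Any given point of good reduction lies in such a $Y^\circ$. We write $q'=dq/dx$, and $\|q'(y)\|_v$ for its size in the chordal metric of $\PP^1$. The Nullstellensatz and the inverse function theorem (Hensel's lemma) give a function
\[
\rho_v(y)=C\log^+\|y\|_v+c_v
\]
with the following properties. Here $c_v\geq0$ vanishes outside a finite set of places, and $c_v\geq1$ at archimedean places.
\begin{itemize}
\item The function $x$ maps a neighborhood $U_v(y)\subset Y^\circ(\CC_v)$ of $y$ isomorphically onto the open disc of radius $e^{-\rho_v(y)}$ about $x(y)$, and $\rho_v\asymp\rho_v(y)$ on $U_v(y)$.
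\item Over $U_v(y)$, the map $(y,z)\mapsto\phi_y(z)$ and any finitely many prescribed maps $Y\to\PP^1$ are Lipschitz with constant $e^{\rho_v(y)}$.
\end{itemize}
By induction on $j$, the map $q_j$ has Lipschitz constant $e^{O((j+1)\rho_v(y))}$ on $U_v(y)$. In particular,
\begin{equation}\label{slope}
\log^+\|q_j'(y)\|_v\ll(j+1)\rho_v(y).
\end{equation}

We use the intersection pairing of integrable adelic divisors on $Y$ \cite{Zh}. The Hodge index theorem says that $M\cdot M\leq0$ whenever $\deg M=0$. For $F=\Qb$ this is due to Faltings and Hriljac (see \cite[Theorem 1.3]{YZ} for the adelic form), and for $F=\overline K$ it follows from the classical theorem for surfaces. Thus $\|M\|=(-M\cdot M)^{1/2}$ is a seminorm on divisors of degree zero, and the Cauchy--Schwarz inequality holds.

For large $j$ let $L_j=q_j^*\overline{\mathcal O}(1)/\deg q_j$, where $\overline{\mathcal O}(1)$ carries the Fubini--Study metric at archimedean places and the standard metric elsewhere. Let $R$ be at least a sufficiently large multiple of $j$. For $y\in Y^\circ$ choose radii $r_v$ with $-\log r_v\asymp R\rho_v(y)$. Let $[y]$ be the divisor $y$ with the Green functions
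\[
G_{y,v}=\log^+\frac{r_v}{|x-x(y)|_v}\ \text{ on } U_v(y),\qquad G_{y,v}=0\ \text{ elsewhere}.
\]
Its curvature is the uniform measure on the boundary circle, or the Dirac mass at the Berkovich boundary point. For any $M$ we have $[y]\cdot M=h_M(y)+\iint G_{y,v}\,c_1(M)_v\,dv$. For $y'\neq y$ this gives
\begin{equation}\label{int}
[y]^2=\int\log r_v\,dv,\qquad [y]\cdot[y']\geq\int G_{y,v}(y')\,dv,\qquad [y]\cdot L_j=\frac{h(q_j(y))+O(1)}{\deg q_j}.
\end{equation}
The first formula holds because the tangent vector $\partial/\partial x$ at $y$ has norm $1/r_v$. For the last, $q_j$ maps the disc of radius $r_v$ into a residue disc at finite places, where the integral vanishes. At archimedean places it maps it into a chordal disc of radius $1/2$, and the integral is bounded by Jensen's formula. Also $0\leq L_j^2\ll d^{-j}$.

For a finite set $T$, let $[T]$ be the average of the $[y]$ with $y\in T$. The next lemma is a version for curves of the energy estimate of Favre and Rivera-Letelier \cite{FRL}.

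\begin{lemma}\label{hodge}
Let $T\subset Y^\circ$ be a set of $D$ points on which $h(y)$ and $h(q_j(y))$ are bounded. Then, with a constant that depends on this bound but not on $j$, $R$ or $T$,
\[
\|[T]-L_j\|^2+\frac1{D^2}\sum_{y\neq y'\in T}\int G_{y,v}(y')\,dv\ll\frac RD+d^{-j}.
\]
\end{lemma}
\begin{proof}
Expand $\|[T]-L_j\|^2=-[T]^2+2[T]\cdot L_j-L_j^2$ and apply (\ref{int}).
\end{proof}

Call $T$ \emph{small} if $\hh_y(q(y))\ll1/\#T$ for all $y\in T$, with a fixed constant. Lemma \ref{hodge} then applies with $j=\lceil\log_dD\rceil$ and $R\asymp\log D$, and its right side is $O(\log D/D)$.

\begin{proposition}\label{close}
Let $y_0\in Y^\circ$ satisfy $\eta:=\hh_{y_0}(q(y_0))/\hh(q)>0$. Let $\lambda_v$ be the Green function of $y_0$ for the radius $e^{-\rho_v(y_0)}$, and let $S$ be a finite set of places outside which $\rho_v(y_0)=0$. Let $T$ be a small set not containing $y_0$, of sufficiently large size $D$, such that
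\[
\frac1D\sum_{y\in T}\int_{v\notin S}\lambda_v(y)\,dv\leq\frac\eta2.
\]
Then $\lambda_v(y)\gg D/\log D$ for some $y\in T$ and $v\in S$.
\end{proposition}
\begin{proof}
Take $j$ and $R$ as above. At each $v$, give $y_0$ and all points of $T\cap U_v(y_0)$ the same radius $r_v$. By (\ref{int}) we have $[y_0]\cdot L_j=\eta+o(1)$ and $\|[y_0]-L_j\|^2\ll\log D$. Lemma \ref{hodge} and Cauchy--Schwarz give $([T]-L_j)\cdot([y_0]-L_j)=o(1)$. Hence $[T]\cdot[y_0]=\eta+o(1)$.

For $y\in U_v(y_0)$ put $\xi=x(y)-x(y_0)$ and $e_v(y)=\log^+(2r_v/|\xi|_v)$, omitting the factor $2$ at finite places. For other $y$ put $e_v(y)=0$. Then $e_v\leq\lambda_v$.

The contribution of $v$ to $[y]\cdot[y_0]$ is at most $e_v(y)$. Indeed, if $y\notin U_v(y_0)$ the two discs are disjoint. If $y\in U_v(y_0)$ and $v$ is finite, we have equality. If $v$ is archimedean, the contribution is $-\log|\xi|$ plus the mean of $\log\max(r_v,|w-\xi|)$ over $|w|=r_v$. This mean increases with $|\xi|$ and equals $\log|\xi|$ for $|\xi|\geq2r_v$. Therefore
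\[
X:=\sum_{y\in T}\int_Se_v(y)\,dv\geq\eta D/3.
\]

Now multiply the archimedean radii by $4$, so that $G_{y,v}(y')\geq\min(e_v(y),e_v(y'))$. Let $A$ be the maximum of $e_v(y)$ over $y\in T$ and $v\in S$, and let $n_v(s)=\#\{y\in T\mid e_v(y)>s\}$. By Lemma \ref{hodge},
\[
\int_S\int_0^An_v(s)(n_v(s)-1)\,ds\,dv\ll D\log D,\qquad\text{while}\qquad\int_S\int_0^An_v(s)\,ds\,dv=X.
\]
Cauchy--Schwarz gives $X^2\ll A(D\log D+X)$, and so $A\gg D/\log D$.
\end{proof}

We deduce a weak form of Sookdeo's conjecture \cite{So} on integral points in backward orbits.

\begin{proposition}\label{backward}
Let $F_0$ be a number field or $K$. Let $f\in F_0(z)$ have degree $d\geq2$, and assume that $f$ is not isotrivial if $F_0=K$. Let $a_0\in F_0$ be non-periodic, let $f(a_i)=a_{i-1}$ for $i\geq1$, and let $y_0\in F_0$ have canonical height $\eta>0$. Then for every finite set of places $S$, there are infinitely many $i$ with
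\[
\int_{v\notin S}\log^+\frac1{|a_i-y_0|_v}\,dv>\frac\eta2.
\]
\end{proposition}
\begin{proof}
Take $Y^\circ=\mathbb A^1$ and $x=q=z$, and enlarge $S$ as needed. Let $T_i$ be the set of conjugates of $a_i$ over $F_0$, and let $D_i=\#T_i\leq d^i$. These sets are small, and they are disjoint because $a_0$ is not periodic. The fields $F_0(a_i)$ increase, so $D_i$ divides $D_{i+1}$. Moreover $D_i\to\infty$, since a fixed field contains only finitely many points of sufficiently small canonical height, by Northcott's theorem or by Baker's \cite{Ba2}.

Suppose the conclusion fails. Fix one extension to $\overline F_0$ of each place of $F_0$ in $S$. By Proposition \ref{close}, for every large $i$ some point of $T_i$ lies within $\exp(-cD_i/\log D_i)$ of $y_0$ at one of these finitely many places, say $v_i$. Here $c>0$ is constant.

Assume first that $D_i\geq i^2$ for all large $i$. Since $f^i$ has Lipschitz constant $e^{O(i)}$, the $v_i$-adic distance from $f^i(y_0)$ to $a_0$ tends to $0$. By the pigeonhole principle there are $v$ and $l\geq1$ with $v_i=v_{i+l}=v$ for infinitely many $i$. Then $f^l(a_0)=a_0$, a contradiction.

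Otherwise $D_N<N^2$ for arbitrarily large $N$. For such $N$, there are $\gg N/\log N$ indices $i\in[N/2,N]$ with the same value $D_i=D$, and $D\to\infty$ with $N$. Let $T$ be the union of $s=\lceil(\log D)^3\rceil$ of the corresponding sets $T_i$. It has $sD\leq N^3$ points, each of canonical height $O(d^{-N/2})$, so it is small. At one of our places, $\gg s$ of its points lie within $\exp(-cD/\log D)$ of $y_0$. As $T$ is Galois stable, the same holds at all conjugate places. Lemma \ref{hodge} gives $s^2D/\log D\ll sD\log D$, which contradicts the choice of $s$.
\end{proof}

For the rest of this section $F=\Qb$ and $Y=B$, and $k$ is a number field over which all the data are defined. The use of the triangle inequality in the next proof follows Fili \cite{Fi}.

\begin{lemma}\label{linked}
If $q$ and $r$ are linked and $\hh_t(q(t))\ll d^{-n}$, then $\hh_t(r(t))\ll d^{-n/3}$. In particular, being linked is a transitive relation.
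\end{lemma}
\begin{proof}
Let $L_n$ and $M_n$ be the divisors attached to $q$ and $r$. Apply Lemma \ref{hodge} to both, with $j=n$ and with $T$ consisting of $D$ points far out in the linking sequence. Letting $D\to\infty$ gives $\|L_n-M_n\|\ll d^{-n/2}$, and hence $L_n\cdot M_n\ll d^{-n}$. For the given $t$, Lemma \ref{hodge} gives $\|[t]-L_n\|\ll\sqrt n$. So $([t]-L_n)\cdot(M_n-L_n)\ll\sqrt n\,d^{-n/2}$. Expanding, we obtain the same bound for $[t]\cdot M_n$, and (\ref{int}) completes the proof.
\end{proof}

\begin{lemma}\label{steep}
For all $A,\epsilon>0$ there is $j\geq1$ with the following property. For all but finitely many $t$ with $\hh_t(q(t))\leq d^{-j}$, the archimedean places at which $\|q_j'(t)\|_v<A$ have mass less than $\epsilon$.
\end{lemma}
\begin{proof}
It suffices to get mass $O(\epsilon)$, with a constant independent of $A$, $\epsilon$ and $j$. The heights of $t$ and $q_j(t)$ are bounded independently of $j$. So there is $A_1$, independent of $j$, such that $|x(t)|_v\leq A_1$ and $A(1+|q_j(t)|_v^2)\leq A_1$ outside a set of archimedean places of mass $\epsilon$.

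Choose a smooth radial function $\Psi:\PP^1(\CC)\to[0,1]$ that equals $1$ for $|w|\leq A_1$, vanishes for $|w|\geq A_2$, and has Dirichlet integral at most $\epsilon^2$. This is possible if $A_2$ is large. Regard $\psi=\Psi(x)\Psi(q_j')$, taken at all archimedean places, as an adelic divisor of degree zero. Up to a constant factor $\|\psi\|^2$ is its Dirichlet integral, so
\[
\|\psi\|^2\ll\epsilon^2(\deg x+\deg q_j')\ll\epsilon^2d^j.
\]
Also $\psi\cdot L_j\ll A_2^4d^{-j}$, because $|x|$ and $|q_j'|$ are at most $A_2$ on the support of $\psi$.

Fix $j$ with $A_2^4d^{-j}\leq\epsilon$. Then fix $R$ so large that $\psi$ varies by less than $\epsilon$ on each archimedean disc. Let $T$ be the set of conjugates of $t$ over $k$. By Northcott's theorem, $\#T\geq Rd^j$ with finitely many exceptions, and then $\|[T]-L_j\|\ll d^{-j/2}$. Cauchy--Schwarz gives $\psi\cdot[T]\ll\epsilon$. So the places where $\psi(t)=1$ have mass $O(\epsilon)$, which proves the lemma.
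\end{proof}

Finally we need an estimate in a single fiber. Let $g_v$ be the Arakelov--Green function of $\phi_t$ at $v$, and let $\mu_v$ be its equilibrium measure. We recall some facts from \cite[Chapters 8 and 10]{BR}. Let $\Phi$ be a homogeneous lift of $\phi$; shrinking $B^\circ$, we assume that its coefficients are regular and its resultant is a unit. If $[z,w]_v$ is the chordal distance, then
\[
g_v(z,w)=-\log[z,w]_v+u_v(z)+u_v(w),
\]
where $u_v(z)=\lim d^{-i}\log\|\Phi^i(Z)\|_v-\log\|Z\|_v-\frac{\log|\operatorname{Res}\Phi|_v}{2d(d-1)}$ for any lift $Z$ of $z$. In particular $|u_v|\ll\rho_v(t)$. We have $\int g_v(z,w)\,d\mu_v(z)=0$, and $\iint g_v\,d\nu\,d\nu\geq0$ for every probability measure $\nu$. For $z\neq w$ we have $\int g_v(z,w)\,dv=\hh_t(z)+\hh_t(w)$.

Part (1) of the next lemma is Baker's argument \cite{Ba1}, made uniform in $t$.

\begin{lemma}\label{fiber}
Let $t\in B^\circ$ have bounded height. Let $z_1,\dots,z_r\in\PP^1(k(t))$ be distinct, with $r\geq2$ and $\sum\hh_t(z_i)\ll1$. Then:
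\begin{enumerate}
\item[(1)] $[k(t):\QQ]\gg r/\log r$.
\item[(2)] If $w$ is none of the $z_i$ and $\hh_t(w)\ll1/r$, then $\int\big|\sum_ig_v(z_i,w)\big|\,dv\ll\sqrt r\log r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\rho=\rho_v(t)$. We claim that for any distinct points $z_i$, with positive integer weights $m_i$ of sum $X\geq2$,
\begin{equation}\label{elkies}
\sum_{i\neq l}m_im_l\,g_v(z_i,z_l)\geq-C\rho\log X\sum_im_i^2.
\end{equation}
This is clear if $\rho=0$. Otherwise, write $u_v$ as the usual telescoping series. Its $i$-th term is $O(\rho d^{-i})$. At an archimedean place this term has Lipschitz constant $e^{O((i+1)\rho)}$, and at a finite place it is constant on discs of radius $e^{-O((i+1)\rho)}$. So $u_v$ varies by $O(\rho/X)$ on chordal discs of radius $\epsilon=X^{-C'\rho}$, for a large constant $C'$. Let $\nu_i$ be the boundary measure of the disc of radius $\epsilon$ about $z_i$. Then
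\[
\iint g_v\,d\nu_i\,d\nu_l\leq g_v(z_i,z_l)+O(\rho/X)\quad(i\neq l),\qquad\iint g_v\,d\nu_i\,d\nu_i\ll\rho\log X.
\]
Since $\sum m_i\nu_i$ has nonnegative energy, (\ref{elkies}) follows.

For (1), choose an archimedean place of $k(t)$ at which $\rho\ll1$. By the pigeonhole principle, $r'\gg r$ of the points lie so close together at this place that $g_v\geq1$ on all their pairs. The place has mass at least $1/[k(t):\QQ]$. Using (\ref{elkies}) at the other places and integrating, we get $r'(r'-1)/[k(t):\QQ]\ll r'\log r$.

For (2), put $E_v=\sum_{i\neq l}g_v(z_i,z_l)$, $S_v=\sum_ig_v(z_i,w)$ and $M=\lceil\sqrt r\rceil$. Both $E_v$ and $E_v+2MS_v$ have integral $O(r)$. Both are at least $-O(\rho\,r\log r)$ by (\ref{elkies}), where in the second case we give $w$ the weight $M$. So both have $L^1$ norm $O(r\log r)$, and therefore so does $2MS_v$.
\end{proof}

\section{Repeated Prime Divisors and Preimage Curves}

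We begin with some reductions. Each prime contributes at most one element to $\cW(N)$ and at most one to $\cE(N)$, so we may ignore finitely many primes. Hence we may enlarge $K$, conjugate $\phi$, and replace $b$ by an iterate. We assume that the critical points are $K$-rational, that $b_n\neq\alpha$ for all $n$, and that $\phi\in\Qb(z)$ if $\phi$ is isotrivial.

We may also assume that $\alpha$ is not periodic. Indeed, suppose it has period $p$. For all but finitely many $t$, the map $\phi_t^p$ is unramified over $\alpha(t)$. If such a $t$ divides $b_n-\alpha$ with $n\geq p$, then it divides $b_{n-p}-\beta$ to the same order for some $\beta\in\phi^{-p}(\alpha)$. If $n$ is the first index at which $t$ is repeated, then $\beta\neq\alpha$. If $t$ is primitive for $b_n-\alpha$, then $\beta\neq\alpha$ and $t$ is primitive for $b_{n-p}-\beta$. The finitely many $\beta\neq\alpha$ are neither periodic nor postcritical, and it suffices to treat each of them.

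Next we conjugate so that $\infty$ lies on a cycle without critical points, by a constant transformation in the isotrivial case. We shrink $B^\circ$ so that $\alpha$ and the critical points are regular on it. We also arrange that $\alpha(t)$ never lies on the cycle of $\infty$, and never equals $\gamma_i(t)$ with $i\geq1$ and $\gamma$ a preperiodic critical point of $\phi$. Then all iterated preimages of $\alpha(t)$ are finite for $t\in B^\circ$.

Write $\phi_z$ and $\phi_x$ for the partial derivatives of $\phi$. The chain rule reads
\begin{equation}\label{chain}
\phi(q)'=\phi_z(q)\,q'+\phi_x(q).
\end{equation}
Thus if $q$ takes a critical point as its value and $q'$ is finite there, the derivatives of its later iterates do not depend on $q'$.

The following proof compares derivatives in the parameter with derivatives along the orbit. This comparison is familiar from the work of Tsujii \cite{Ts} and of Ji and Xie \cite{JX1}. Here the product formula supplies the expansion along the whole orbit.

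\begin{proof}[Proof (Theorem \ref{finite})]
Let $b_n(t)=\alpha(t)$ and $b_n'(t)=\alpha'(t)$. Suppose that $b_i(t)=\gamma(t)$ for some $i<n$ and some critical point $\gamma$, and take $i$ maximal. Then $\gamma$ is not preperiodic. By (\ref{chain}), $t$ is a repeated prime divisor of $\gamma_{n-i}-\alpha$.

So let $q$ be either $b$ or $\phi(\gamma)$ for a non-preperiodic critical point $\gamma$. It suffices to show that only finitely many $t$ satisfy, for some $n$,
\[
q_n(t)=\alpha(t),\qquad q_n'(t)=\alpha'(t),\qquad z_i:=q_i(t)\text{ is not critical for }0\leq i<n.
\]
Suppose there is an infinite sequence of such $t$. Along it $n\to\infty$. By (\ref{small}), $t$ has bounded height and $\sum_{i<n}\hh_t(z_i)\ll1$. By Lemma \ref{linked}, $\hh_t(\gamma(t))\ll1/n$ for every critical point $\gamma$. So Lemma \ref{fiber}(2) applies to any set of distinct $z_i$ with $i<n$, and to $w=\gamma(t)$.

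At an archimedean place, the chordal derivative of $\phi_t$ satisfies
\begin{equation}\label{lyap}
\log\|\phi_z(z)\|_v=\chi_v-\sum_\gamma g_v(z,\gamma(t))+2u_v(\phi_t(z))-2u_v(z).
\end{equation}
Here critical points are counted with multiplicity, and $\chi_v$ is the Lyapunov exponent of $\mu_v$. Indeed, both sides have the same Laplacian and the same integral against $\mu_v$; compare \cite{Ok}. By \cite{BD} we have $\chi_v\geq2\kappa$, where $\kappa=\frac14\log d$.

Fix $j$ and put $\ell_v(r)=\sum_{i=j}^{j+r-1}\log\|\phi_z(z_i)\|_v$. We claim that there is $A_0$, independent of $j$, such that for all $t$ far enough along the sequence,
\begin{equation}\label{expand}
\rho_v(t)\leq A_0\qquad\text{and}\qquad\ell_v(r)\geq\kappa r-A_0\quad(0\leq r\leq n-j)
\end{equation}
on a set of archimedean places of mass at least $1/2$.

Let $r_0\leq n-j$ be maximal such that $z_j,\dots,z_{j+r_0-1}$ are distinct. If $r_0<n-j$, then the last $p$ of these points form a cycle containing $\alpha(t)$, for some $p$. As $\alpha$ is not periodic, $p\to\infty$. So in all cases $r_0\to\infty$.

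After discarding places of mass $1/8$, we have $\rho_v(t)\ll1$, and so $g_v$ is bounded below. Put $S_v(r)=\sum_\gamma\sum_{i=j}^{j+r-1}g_v(z_i,\gamma(t))$. For $r\leq r_0$, the places where $S_v(r)>\kappa r/2$ have mass $O(r^{-1/2}\log r)$. Discard these places for $r=r_0$ and for all fourth powers $r$ between a large constant and $r_0$. This costs mass at most $1/8$. Every $r\leq r_0$ has one of these values $r'$ with $0\leq r'-r\ll r^{3/4}+1$, and $S_v(r)\leq S_v(r')+O(r'-r)$. Now (\ref{lyap}) gives (\ref{expand}) for $r\leq r_0$.

If $r_0<n-j$, apply Lemma \ref{fiber}(2) to the cycle as well. Outside a set of mass $o(1)$, the sum of (\ref{lyap}) over the cycle is at least $\kappa p$. Then $\ell_v(r)\geq\ell_v(r-p)+\kappa p$ for $r>r_0$, and the claim follows by induction.

At the places in (\ref{expand}), the chain rule gives $\|q_{i+1}'(t)\|_v\geq\|\phi_z(z_i)\|_v\|q_i'(t)\|_v-e^{A_0}$. Therefore
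\[
e^{-\ell_v(n-j)}\|q_n'(t)\|_v\geq\|q_j'(t)\|_v-A_1,\qquad A_1=e^{2A_0}\sum_{r\geq1}e^{-\kappa r}.
\]
Since $A_1$ does not depend on $j$, we may take $j$ from Lemma \ref{steep} with $A=A_1+1$ and $\epsilon=1/4$. At one of these places we then have
\[
e^{\kappa(n-j)-A_0}\leq\|q_n'(t)\|_v=\|\alpha'(t)\|_v\leq e^{A_0}.
\]
This is impossible for large $n$.
\end{proof}

For an iterated preimage $\beta\in\overline K$ of $\alpha$, let $\pi:Y_\beta\to B$ be the smooth projective curve with function field $K(\beta)$. The function $\beta$ is regular over $B^\circ$.

\begin{definition}
A \emph{fold} of $\beta$ is a pole of $\beta'=d\beta/dx$ on $Y_\beta$ lying over $B^\circ$.
\end{definition}

By (\ref{chain}), every point of $Y_\beta$ above a fold of $\phi(\beta)$ is a fold of $\beta$. At any other fold, the value of $\beta$ is a critical point. We prove the next result at the end of the paper.

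\begin{proposition}\label{folds}
Suppose that some critical point $\gamma$ is neither preperiodic nor linked with $b$, and that $\phi$ and $\alpha$ are not both constant over $B$. Let $\beta_0=\alpha$ and $\phi(\beta_m)=\beta_{m-1}$ for $m\geq1$. Then some $\beta_m$ has a fold over a point $t$ with $\hh_t(b(t))>0$.
\end{proposition}

\begin{proof}[Proof (Theorem \ref{main})]
If $\phi\in\Qb(z)$ and $\alpha\in\Qb$, then condition (b) shows that every repeated prime divisor in $B^\circ$ is a zero of $b'$. So there are only finitely many. In view of Theorem \ref{finite}, we may therefore assume that Proposition \ref{folds} applies.

The iterated preimages of $\alpha$ that have no fold over a point with $\hh_t(b(t))>0$ form a finitely branching tree, and this tree has no infinite branch. By K\"onig's lemma it is finite. Fix $m$ such that every $\beta\in\phi^{-m}(\alpha)$ has such a fold.

Let $t\in\cW(N)$ be a repeated prime divisor of $b_n-\alpha$ with $n\leq N$. Apart from a fixed finite set of $t$, we have $n\geq m$, and $\phi_t^m$ is unramified over $\alpha(t)$. By (\ref{chain}) there are $\beta\in\phi^{-m}(\alpha)$ and $y\in Y_\beta$ over $t$ such that
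\begin{equation}\label{tangent}
\beta(y)=b_{n-m}(t)\qquad\text{and}\qquad\beta'(y)=b_{n-m}'(t).
\end{equation}
Fix $\beta$, let $T$ be the set of points $y\in Y_\beta$ obtained in this way, and put $D=\#T$. For a small constant $c>0$, the indices $n$ with $d^n\leq cD$ account for at most $D/2$ points. We discard these. By (\ref{small}), what remains of $T$ is small for $b$.

Let $y_0$ be a fold of $\beta$ over a point where $b$ has positive canonical height. We apply Section \ref{tools} to $Y_\beta$, using a coordinate that is \'etale at $y_0$; derivatives are still taken with respect to the function $x$ on $B$. Since $\beta$ is regular at $y_0$ and $\beta'$ has a pole there, we may take the discs $U_v(y_0)$ so small that
\[
\lambda_v(y)\leq\log^+\|\beta'(y)\|_v+c_v'\qquad\text{and}\qquad\rho_v(\pi(y))\leq c_v'\qquad\text{for } y\in U_v(y_0).
\]
Here the constants $c_v'$ vanish outside a finite set of places $S$. By (\ref{tangent}) and (\ref{slope}), every $y\in T$ has $\lambda_v(y)=0$ for $v\notin S$ and $\lambda_v(y)\ll N$ for $v\in S$. Proposition \ref{close} gives $D/\log D\ll N$. Summing over $\beta$, we obtain
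\[
\#\cW(N)\ll N\log N.
\]

Now let $t\in B^\circ$ be a repeated primitive prime divisor of $b_n-\alpha$, with $N/2<n\leq N$. The points $b_0(t),\dots,b_n(t)$ are distinct, since otherwise the orbit would reach $\alpha(t)$ earlier. By (\ref{small}), their canonical heights have bounded sum. So $t$ has $\gg N/\log N$ conjugates over $k$, by Lemma \ref{fiber}(1). All of them lie in $\cW(N)$ and are primitive for the same $n$. Hence there are $O((\log N)^2)$ such $n$. Summing over dyadic intervals gives $\#\cE(N)\ll(\log N)^3$.
\end{proof}

\section{Transversality and Folds}

\begin{proof}[Proof (Corollary \ref{gleason})]
Apply Theorem \ref{main} with $b=\alpha=\gamma$. Outside a finite set, the parameters at which $\gamma$ has exact period $n$ are the primitive prime divisors of $\gamma_n-\gamma$. Each excluded parameter affects at most one $n$.
\end{proof}

\begin{proof}[Proof (Corollary \ref{sqfree})]
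Let $t$ be a prime of good reduction at which $\alpha$ is regular. If $t$ divides two terms, then $\alpha(t)$ is periodic and $b(t)$ is preperiodic. Under either hypothesis this happens for only finitely many $t$. Outside a finite set, every prime divisor is therefore primitive, and we apply the bound for $\cE(N)$.
\end{proof}

By the proof of Theorem \ref{main}, a large exceptional index $n$ requires $b_n-\alpha$ to have a repeated zero whose degree over $k$ lies, up to constants, between $n/\log n$ and $n\log n$. We cannot exclude this for a sparse sequence of $n$, but we expect that it does not happen.

\begin{conjecture}\label{conj}
Under the hypotheses of Theorem \ref{main}, the set $\bigcup_N\cW(N)$ is finite.
\end{conjecture}

It remains to prove Proposition \ref{folds}. The first step shows in particular that the tower $K(\beta_m)$ ramifies over infinitely many primes. It is related to the work of Ji and Xie \cite{JX2} on the genus of preimage curves. A ramification point need not be a fold, however, and we give a direct argument.

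\begin{proof}[Proof (Proposition \ref{folds})]
Write $Y_m=Y_{\beta_m}$. Call $t\in B^\circ$ a \emph{fold parameter} if some $\beta_m$ has a fold over $t$.

Suppose first that $\phi\in\Qb(z)$, so that $\alpha$ is not constant. Then $\beta_m$ takes the value $\gamma\in\Qb$ at some $y\in Y_m$. The image $t$ of $y$ satisfies $\alpha(t)=\gamma_m$, so $h(t)\to\infty$ with $m$. For large $m$ we thus have $t\in B^\circ$, $\alpha'(t)\neq0$ and $\hh_t(b(t))>0$. Since $\alpha'=(\phi^m)_z(\beta_m)\,\beta_m'$, the point $y$ is a fold.

From now on $\phi$ is not isotrivial, so $\eta=\hh(\gamma)>0$ by \cite{Ba2}. We will use the following consequence of (\ref{chain}). Let $y\in Y_n$ lie over $t\in B^\circ$, and suppose that $y$ is not a fold. Then
\begin{equation}\label{forced}
\beta_n(y)=\gamma(t)\quad\Longrightarrow\quad\beta_{n-j}(y)=\gamma_j(t)\ \text{ and }\ \beta_{n-j}'(y)=\gamma_j'(t)\qquad(1\leq j\leq n).
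\end{equation}

\smallskip
\emph{Step 1: there are infinitely many fold parameters.}
Suppose not, and shrink $B^\circ$ so that there are none. By (\ref{small}) we may fix $t_0\in B^\circ$ with $\gamma_n(t_0)\neq\alpha(t_0)$ for all $n\geq1$. Enlarge $k\subset\CC$ so that $B^\circ$ and $t_0$ are defined over it.

Let $1\leq j\leq n$ and $m=n-j$. Let $\pi:Y\to B(\CC)$ be the complex curve attached to $k(B)(\beta_n)$, and let $D$ be its degree. Its components are conjugates of $Y_n$. Unless we say otherwise, constants in this step are independent of $j$ and $n$.

Put $H=1+\log(1+\|t\|^2)$ on $B^\circ(\CC)$, with the Euclidean norm, and fix a smooth area form $\omega\geq dd^cH$ on $B(\CC)$. We have $\Phi^i(\beta_i,1)=\varepsilon_i\cdot(\alpha,1)$, where $\varepsilon_i$ has no zeros or poles over $B^\circ$. So $w_i=d^{-i}\log|\varepsilon_i|$ is harmonic over $B^\circ$, and telescoping gives $w_i=\log^+|\beta_i|+O(H)$. Define, over $B^\circ$,
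\[
u=\max\big(0,\ \log|\beta_m'|-2w_m-C_1H\big),\qquad G=-\log|\beta_n-\gamma|+w_n+C_2H.
\]
For large $C_2$ we have $G\geq0$. Since there are no folds, $u$ is continuous and $dd^cu\geq-C_1\pi^*\omega$.

For large $C_1$, the function $u$ has compact support over $B^\circ$. To see this, take a point above $B\setminus B^\circ$, with local parameters $s$ on $Y$ and $\tau=s^e$ on $B$. The chordal derivative of $\beta_m$ with respect to $s$ is bounded near this point, by a constant that may depend on $n$. Moreover $|ds/dx|\leq|\tau|^{-1}|d\tau/dx|\leq e^{O(H)}$, and $H\to\infty$ at the point.

Let $Z$ be the divisor of zeros of $\beta_n-\gamma$ over $B^\circ$, so that $dd^cG\leq C_2\pi^*\omega-Z$. Integration by parts gives
\begin{equation}\label{parts}
\sum_{y\in Z}u(y)\leq C_2\int u\,\pi^*\omega-\int G\,dd^cu\leq C_2\int u\,\pi^*\omega+C_1\int G\,\pi^*\omega.
\end{equation}
We show that both integrals on the right are $O(D)$.

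Write the area form of $x$ as $a\omega$. Then $u\leq a\|\beta_m'\|^2+\log^+(1/a)+O(H)$. The first term integrates to a constant multiple of $\deg\beta_m$, which is $O(D)$. The other two are fixed integrable functions on $B(\CC)$.

Next, $V=\pi_*G/D$ is nonnegative and satisfies $dd^cV\leq C_2\omega$. Being bounded below, it extends to $B(\CC)$ with the same properties. Green's formula then gives $\int V\omega\ll1+V(t_0)$. The values of $\beta_n$ over $t_0$, with multiplicity, are the roots of a polynomial in $k[z]$. They have bounded height and differ from $\gamma(t_0)$. So $V(t_0)\ll1$ by Liouville's inequality.

The divisor $\pi_*Z$ is defined over $k$ and has degree $O(D)$. Its points satisfy $\gamma_n(t)=\alpha(t)$, so they have bounded height. Hence the sum of $H$ over $\pi_*Z$ is $O(D)$. Combining (\ref{forced}) and (\ref{parts}), we find
\begin{equation}\label{flat}
\sum_{t\in\pi_*Z}\log^+\|\gamma_j'(t)\|\leq C_3D.
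\end{equation}

Given $A>1$, take $j$ from Lemma \ref{steep} for $q=\gamma$ and $\epsilon=1/(2[k:\QQ])$. Let $S$ be the finite, Galois stable set of exceptions. For large $n$, (\ref{small}) shows that each $t\in\pi_*Z$ outside $S$ has $\|\gamma_j'\|\geq A$ at half or more of its conjugates over $k$. By Proposition \ref{backward} over $K$, the part of $\pi_*Z$ outside $S$ has degree at least $\eta D/2$ for infinitely many $n$. So (\ref{flat}) gives $\eta\log A\leq4C_3$, which is false for large $A$.

\smallskip
\emph{Step 2: over all but finitely many fold parameters $t$, some $\beta_m$ has a fold $y$ such that $\beta_m(y)$ is not periodic for $\phi_t$.}
Let $t$ be an exception, and let $y$ be a fold of $\beta_m$ over $t$ with $m$ minimal. Then $\beta_m(y)$ is a periodic critical point of $\phi_t$. Let $p$ be its exact period, and let $e$ be the local degree of $\phi_t^p$ there. Thus $2\leq e\leq2^{2d-2}$.

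For $n>m$, all points of $Y_n$ above $y$ are folds. So $\beta_n$ takes the same value $c$ at all of them, namely the periodic point with $\phi_t^{n-m}(c)=\beta_m(y)$. Let $e_n$ be the local degree of $\phi_t^{n-m}$ at $c$. Reducing the minimal polynomial of $\beta_n$ at $y$ gives $[K(\beta_n):K(\beta_m)]\leq e_n$.

Now normalize a valuation above $y$ so that $x-x(t)$ has order $1$. Since $y$ is a fold, $\beta_m-\beta_m(y)$ has some order $\theta<1$. As $\phi\equiv\phi_t$ modulo $x-x(t)$, the order of $\beta_n-c$ is $\theta/e_n$. Hence $[K(\beta_n):K]\geq e_n$. The two bounds show that
\[
\lim_{n\to\infty}\frac1n\log[K(\beta_n):K]=\frac{\log e}p.
\]
The left side does not depend on $t$, so $p$ is bounded. But $\alpha(t)$ has period $p$, and $\alpha$ is not periodic. So there are only finitely many exceptions.

\smallskip
\emph{Step 3: conclusion.}
Suppose that $\hh_t(b(t))=0$ at every fold parameter. Since $\gamma$ is not linked with $b$, there is $\delta>0$ such that $\hh_t(\gamma(t))\geq\delta$ at all but finitely many fold parameters. By (\ref{small}), the set
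\[
\Sigma=\{\text{fold parameters } t\mid\gamma_n(t)=\alpha(t)\text{ for some } n\geq1\}
\]
is therefore finite. By Steps 1 and 2, some $\beta_m$ has a fold $y_1$ over a point $t_1\notin\Sigma$ such that $\hh_{t_1}(\gamma(t_1))>0$ and $a_0=\beta_m(y_1)$ is not periodic. Choose compatible points of the curves $Y_{m+i}$ above $y_1$, and let $a_i$ be the value of $\beta_{m+i}$ at the $i$-th of them.

For all places $v$ of $\Qb$ outside a finite set, the following statements hold.
\begin{enumerate}
\item[(i)] The cover $Y_m\to B$ and the map $\phi$ have good reduction at $v$.
\item[(ii)] The residue disc of $t_1$ lies in $B^\circ$ and misses $\Sigma$. On it $\rho_v=0$ and $|\gamma|_v\leq1$, and $\alpha$ is not congruent to any point on the cycle of $\infty$.
\item[(iii)] We have $|\beta_m'|_v>1$ on the residue disc $U$ of $y_1$.
\item[(iv)] For every $n\geq1$, the reductions of $\gamma_n$ and $\alpha$ are different functions.
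\end{enumerate}
Only (iv) needs comment. The reduction of $\phi$ satisfies $\deg\phi(q)\geq d\deg q-C$, with $C$ independent of $v$. Choose $n_0$ with $\deg\gamma_{n_0}>C+\deg\alpha$. For almost all $v$ this inequality survives reduction, and so does $\gamma_n\neq\alpha$ for $n\leq n_0$. Beyond $n_0$ the degrees of the reductions increase, which proves (iv).

By Proposition \ref{backward} for $\phi_{t_1}$, there are such a place $v$ and an $i\geq1$ with $|a_i-\gamma(t_1)|_v<1$. Let $Q$ be the norm of $\beta_{m+i}-\gamma$ from $K(\beta_{m+i})$ to $K(\beta_m)$. By (ii), all iterated preimages of $\alpha$ are integral over $U$. So $Q$ has no pole in $U$, and $|Q(y_1)|_v<1$. By (iv), every conjugate of $\beta_{m+i}-\gamma$ is a unit for the Gauss norm at $v$, so $Q$ has Gauss norm $1$. A function without zeros or poles on a residue disc has constant absolute value there, equal to its Gauss norm. Hence $Q$ has a zero $y\in U$.

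Let $t=\pi(y)$. Then $\beta_{m+i}$ takes the value $\gamma(t)$ at some point above $y$, so $\gamma_{m+i}(t)=\alpha(t)$. Since $t\notin\Sigma$, it is not a fold parameter, and (\ref{forced}) gives $\beta_m'(y)=\gamma_i'(t)$. Now $\rho_v(t)=0$ and $|\gamma_i(t)|_v=|\beta_m(y)|_v\leq1$, so (\ref{slope}) gives $|\gamma_i'(t)|_v\leq1$. This contradicts (iii).
\end{proof}

\end{document}
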